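\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\Com}{\mathsf{grCom}}
\newcommand{\Hyp}{\mathsf{grHyperCom}}
\newcommand{\Ev}{\mathsf{grEven}}
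\newcommand{\tOm}{\widetilde{\Omega}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The wonderful Koszul pair on the chain level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Keilthy and Lyskov proved that in characteristic zero the homology of the complex toric varieties of graph associahedra is the hypercommutative reconnectad, and that it is Koszul dual to the gravity reconnectad. We lift this theorem to integral singular chains for all cocomparability graphs. That class is optimal: the lift exists for the graph obtained by doubling each vertex of $\Gamma$ if and only if $\Gamma$ is a cocomparability graph. For all graphs at once, the lift exists exactly over $\Q$-algebras, and in characteristic $p$ it exists exactly up to degree $2p-1$. For the real varieties, we find a different Koszul pair, which describes the chains over $\Z[1/2]$ for all graphs.
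\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we study the singular chains of the \emph{wonderful reconnectad} $\calW_\CC$, the operad-like structure on complex toric varieties of graph associahedra introduced by Dotsenko, Keilthy and Lyskov \cite{DKL}. Their main theorem says that over a field of characteristic zero the homology of $\calW_\CC$ is the quadratic reconnectad $\Hyp$, and that it is resolved by the cobar construction of the (shifted) dual of the gravity reconnectad. The strongest statement of this kind would be that the same cobar construction resolves the integral chains $C_\bullet(\calW_\CC;\Z)$, so that these chains are formal. We find out how much of that statement is true.

The theorem of \cite{DKL} was extended by Coron \cite{Cor} to all geometric lattices with building sets, again on the level of homology. On the chain level, the available results come from the theory of weights. Formality in characteristic zero follows from \cite{GNPR,CH1}; for path graphs, that is, for the brick operad, it is recorded in \cite[Prop.~8.3.1]{DSV}. Over $\FF_p$, the method of Cirici and Horel \cite{CH2}, see also \cite{EH}, gives formality up to degree $2p-4$.

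The integral answer turns out to be governed by \emph{cocomparability graphs}, the incomparability graphs of partially ordered sets. For these graphs, which include all paths, stars, complete graphs and interval graphs, we prove the chain level theorem over $\Z$, and we do the same for cycles (Theorem~\ref{th:integral}). This holds in the shuffle setting, where the vertices are ordered and automorphisms are forgotten; in particular, the nonsymmetric brick operad is formal over $\Z$. Conversely, if $\Gamma$ is not a cocomparability graph, then formality fails over $\FF_2$ once each vertex of $\Gamma$ is doubled (Theorem~\ref{th:graphs}). For the class of all graphs, we prove that in characteristic $p$ formality holds up to degree $2p-1$ with all symmetries, and fails in degree $2p$ even with no symmetries at all (Theorem~\ref{th:rings}). Thus, the full chain level statement holds precisely over $\Q$-algebras.

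The real points behave better. Once $2$ is inverted, we obtain a finite quadratic presentation of their homology, and prove the Koszul property and formality for all graphs, with all symmetries (Theorem~\ref{th:real}). The rational Betti numbers in this case are due to Choi and Park \cite{CP}, a description of the homology by posets to Rains \cite{Ra}, and the rational presentation for paths to \cite{DSV}. By contrast, the operad of real moduli spaces of stable rational curves is not formal \cite{KW}.

Our positive result rests on the formality of the chains on the circle as a bialgebra, a phenomenon that also underlies the work of Franz \cite{Fr2}. The negative results rest on the familiar fact that Steenrod operations obstruct $E_\infty$-formality. A labelled reconnectad has no symmetric group actions from which to build such operations; we build them by moving subgraphs around each other inside one graph, in the spirit of the van Kampen obstruction. We do not classify the individual graphs on which formality holds: cycles show that the doubling cannot be omitted from Theorem~\ref{th:graphs}.

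After the recollections of Section~\ref{sec:rec}, we treat integral homology in Section~\ref{sec:homology} and integral chains in Section~\ref{sec:stack}. The obstruction is constructed in Section~\ref{sec:obstruction} and evaluated in Section~\ref{sec:range}. Section~\ref{sec:real} deals with the real points.

\section{Conventions and recollections}\label{sec:rec}

Rings are commutative and complexes are graded homologically, with upper indices denoting the opposite grading. We write $C_\bullet$ for unnormalised chains, a lax symmetric monoidal functor via the shuffle map. Posets are identified with their nerves.

\subsection{Graphs and nested sets}

A graph $\Gamma$ is finite, simple, connected and nonempty; its vertex set is denoted by $V$, and $n=|V|$. A \emph{tube} is a nonempty set $T\subset V$ whose induced subgraph $\Gamma_T$ is connected. Two tubes are \emph{separated} if they are disjoint and not joined by an edge. For $Z\subsetneq V$, the \emph{reconnected complement} $\Gamma^*_Z$ has the vertex set $V\setminus Z$, two vertices being adjacent if they are joined in $\Gamma$ by a path with all inner vertices in $Z$. We call the graphs $(\Gamma_S)^*_Z$, for tubes $S$ and $Z\subsetneq S$, the \emph{minors} of $\Gamma$.

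The poset $N^+(\Gamma)$ of \emph{nested sets} consists of the sets $\tau\ni V$ of tubes any two of which are comparable or separated. A tube $T\in\tau$ has the \emph{block} $\lambda(T)$, obtained by deleting from $T$ the smaller tubes of $\tau$, and the minor $(\Gamma_T)^*_{T\setminus\lambda(T)}$ on that block. Nested sets index the faces of the graph associahedron $P_\Gamma$, a simple polytope \cite{CD}. The face $\tau$ has dimension $\dim\tau=n-|\tau|$, and the nested sets containing $\tau$ form the product of the posets $N^+$ of the minors of $\tau$.

\subsection{Reconnectads and formality}\label{sec:hom}

Given objects $F(\Gamma)$ of a symmetric monoidal category, let $F(\tau)$ be the tensor product of the values of $F$ on the minors of $\tau$. A \emph{labelled reconnectad} on a class of graphs closed under minors is a family $F$ with associative compositions $F(\tau)\to F(\Gamma)$; the composition for $\tau=\{T,V\}$ is denoted by $\circ_T$. If we require functoriality for graph isomorphisms, we obtain the reconnectads of \cite{DKL}, which we call \emph{symmetric}. If we use graphs with totally ordered vertices and order-preserving isomorphisms, we obtain \emph{shuffle} reconnectads. Coreconnectads are defined dually. The reconnectad $\Com$ has the monoidal unit as each component.

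\begin{definition}[formality]
A dg reconnectad is \emph{formal} if it is connected to its homology by quasi-isomorphisms. It is \emph{$N$-formal} if it is connected to its homology by morphisms of non-negatively graded dg reconnectads that induce isomorphisms on homology in degrees at most $N$. We say that such a property holds \emph{on $\Gamma$} if it holds for the underlying labelled reconnectad on the minors of $\Gamma$.
\end{definition}

Labelled reconnectads are algebras over a coloured operad in sets for which the inputs of each operation have distinct colours. Such an operad is $\Sigma$-free, and freely adjoining a contractible complex in one colour changes a dg algebra by a contractible summand. Hence its dg algebras have the projective model structure. By \cite[Th.~4.1.1]{Hi}, these two properties imply that this model category presents the $\infty$-category of algebras in the derived $\infty$-category of the ground ring.

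Cofibrant models are built by attaching generators by induction on $n$. Over a field, we may take their components finite dimensional whenever the homology of each component is. For a reconnectad of chains over any ring, we may take them to be non-negatively graded complexes of free modules; therefore, if the homology is free, formality on $\Gamma$ is preserved by extension of scalars.

\subsection{Koszul duality}

For a dg coreconnectad $D$, let $\tOm(D)$ be its cobar construction, shifted so that
\[
\tOm(D)(\Gamma)=\bigoplus_{\tau\in N^+(\Gamma)}[\tau]\otimes D(\tau).
\]
Here $[\tau]$ is the oriented cell of $P_\Gamma$, of degree $\dim\tau$. The differential is the sum of that of $D$ and of the cellular boundary combined with the maps $D(\tau)\to D(\tau')$. The top cell $[\Gamma]$ is oriented by an order on $V$, and
\begin{equation}\label{eq:cell}
\partial[\Gamma]=\sum_{T\ne V}(-1)^{|V\setminus T|}\sgn(V\setminus T,T)\,[\Gamma^*_T]\circ_T[\Gamma_T].
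\end{equation}
For a dg reconnectad $F$ with free components of finite rank, put $\sfK(F)=\tOm(F^*)$. The contravariant functor $\sfK$ preserves quasi-isomorphisms, and the cobar-bar counit $\sfK\sfK(F)\to F$ is a quasi-isomorphism over any ring. (Filter by the number of tensor factors from $F$; each proper tube then contributes an acyclic two-term complex.) Two quadratic reconnectads $F$, $F'$ form a \emph{Koszul pair} when $\sfK(F)$ resolves $F'$ and $\sfK(F')$ resolves $F$.

\subsection{The wonderful reconnectad}

The smooth projective toric variety $X(\Gamma)$ is the closure of the torus $(\CC^\times)^V/\CC^\times$ in the product of the spaces $\mathbb{P}(\CC^S)$ over all tubes $S$. Its rays are spanned by the indicator vectors $e_T$ of the proper tubes. The $S$-coordinate of $x\circ_Ty$ is $y_S$ if $S\subset T$, and is $x_{S\setminus T}$ extended by zero otherwise. The complex and the real points form symmetric reconnectads $\calW_\CC$ and $\calW_\R$.

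The reconnectad $\Hyp$ has invariant generators $\nu_\Gamma$ of degree $2(n-1)$, subject to the relations stating that
\begin{equation}\label{eq:hyp}
\sum_{T\colon v\in T\ne V}\nu_{\Gamma^*_T}\circ_T\nu_{\Gamma_T}\quad\text{does not depend on }v\in V.
\end{equation}
Let $M_V\subset\Z^V$ be the kernel of the coordinate sum, and put
\[
\sfG(\Gamma)=\Lambda M_V=H^\bullet((S^1)^V/S^1),
\]
with the compositions given by the exterior product. This is the suspension of the gravity reconnectad of \cite{DKL}: suspension turns $H_\bullet(S^1)^{\otimes V}$ into $\Lambda\Z^V$, and the derivation whose kernel defines gravity into the contraction with the coordinate sum. We assign \emph{weight} $w$ to $\Lambda^wM_V$ and to $\Hyp_{2w}$, and keep the same notation after extending scalars.

\section{The wonderful Koszul pair over the integers}\label{sec:homology}

This section adapts standard tools of toric topology \cite{WZZ,Fr1} to reconnectads.

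\subsection{Homotopy colimits}

A coreconnectad $D$ in simplicial sets or in complexes gives a functor $\tau\mapsto D(\tau)$ on each $N^+(\Gamma)$. Its Bousfield--Kan homotopy colimit has a copy of $D(\tau_0)$ for each chain $\tau_0\subset\dots\subset\tau_q$, and these homotopy colimits form a reconnectad $\hocolim D$. For a simplicial abelian group $G$, the projections make $\sfU_G(\Gamma)=G^V/G$ a coreconnectad, and we put $W_G=\hocolim\sfU_G$.

\begin{proposition}\label{prop:model}
There are weak equivalences of symmetric reconnectads $W_{B\Z}\to\Sing\calW_\CC$ and $W_{\Z/2}\to\Sing\calW_\R$.
\end{proposition}

\begin{proof}
The non-negative parts $X_{\ge0}(\Gamma)$ form a subreconnectad, and the moment map identifies them equivariantly with the polytopes $P_\Gamma$ \cite[Ch.~4]{Fu}. We define homeomorphisms $|N^+(\Gamma)|\to X_{\ge0}(\Gamma)$ by induction on $n$: on the boundary they are prescribed by the compositions, and we extend them radially from the barycentre. The space $X_{\ge0}(\Gamma)$ meets each orbit of $(S^1)^V$ once, and over the interior of the face $\tau$ the stabiliser is the product of the diagonal circles of the blocks. Thus the torus action identifies the homotopy colimit of the tori $\prod_B(S^1)^B/S^1$ with $X(\Gamma)$. This respects the compositions, since they are $(S^1)^V$-equivariant. It remains to use the homomorphism $B\Z\to\Sing S^1$, which is a weak equivalence. For the real points, replace $S^1$ by $\{\pm1\}$.
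\end{proof}

\begin{lemma}\label{lem:sd}
For a dg coreconnectad $D$, there is a natural quasi-isomorphism of reconnectads $\tOm(D)\to\hocolim D$.
\end{lemma}

\begin{proof}
Replace $[\tau]$ by its barycentric subdivision, the signed sum of the maximal chains starting at $\tau$. Subdivision commutes with boundaries and takes products of cells to shuffle products. If we filter by $\dim\tau$ and $\dim\tau_0$ respectively, the graded map is the tensor product of $D(\tau)$ with the inclusion of the fundamental cycle into the chains of the face $\tau$ relative to its boundary.
\end{proof}

\subsection{Integral homology}

\begin{proposition}\label{prop:homology}
Over any ring, $H_\bullet(\calW_\CC)\cong\Hyp$ as symmetric reconnectads, the components are free, and there are weight-preserving quasi-isomorphisms $\sfK(\sfG)\to\Hyp$ and $\sfK(\Hyp)\to\sfG$.
\end{proposition}

\begin{proof}
It suffices to work over $\Z$. Put $L_\tau=\Z^V/\langle e_T\colon T\in\tau\rangle$, a lattice of rank $\dim\tau$. The complex $\sfK(\sfG)(\Gamma)=\bigoplus_\tau[\tau]\otimes\Lambda L_\tau$ is bigraded by $q=\dim\tau$ and the weight $w\le q$. It is the first page of the multiplicative spectral sequence of the filtration of $W_{B\Z}$ by $\dim\tau_0$.

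Choose a generic linear function on $P_\Gamma$, and filter this complex by the highest vertex of the face $\tau$. For a vertex $\sigma$, let $I\subset\sigma$ be the set of tubes whose removal gives a descending edge. The faces with the highest vertex $\sigma$ are $\sigma\setminus J$ for $J\subset I$, and $L_{\sigma\setminus J}$ has the basis $\{e_T\}_{T\in J}$. The graded piece is therefore the tensor product over $T\in I$ of the two-term complexes $\Lambda(e_T)\to\Z$, and its homology is $\Z$ in bidegree $q=w=|I|$. Hence the homology of $\sfK(\sfG)$ is free and lies on the diagonal $q=w$. The spectral sequence collapses, and the projection onto the diagonal gives a quasi-isomorphism $\sfK(\sfG)\to H_\bullet(\calW_\CC)$.

The diagonal is the free reconnectad on the generators of weight $n-1$, which represent the fundamental classes. The relations are generated by the boundaries of the generators of weight $n-2$, that is, by the linear relations between the classes of toric divisors. These are $\sum_T\langle\mu,e_T\rangle\,\nu_{\Gamma^*_T}\circ_T\nu_{\Gamma_T}=0$ for $\mu\in M_V$ \cite[Sec.~5.2]{Fu}, which is \eqref{eq:hyp}. The last quasi-isomorphism is $\sfK(\Hyp)\to\sfK\sfK(\sfG)\to\sfG$.
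\end{proof}

\section{Stackings and integral formality}\label{sec:stack}

The structure maps of $\sfU_G$ involve the diagonal of $G$, which is not cocommutative on chains. We now describe a situation where cocommutativity is not needed.

\subsection{Stackings}

A \emph{gap} of an ordered set $V$ is a pair of consecutive elements; gaps form the set $\Gap(V)$. A subset of $V$ \emph{straddles} a gap if it has elements on both sides of it.

\begin{definition}[stacking]
Consider a class of ordered graphs closed under minors and order-preserving isomorphisms. A \emph{stacking} assigns to each graph of the class, each nested set $\tau$ and each gap $g$ a total order on the blocks of $\tau$ straddling $g$, invariantly under those isomorphisms. We require the following whenever $\tau\subset\tau'$ and two blocks $B_1',B_2'$ of $\tau'$ straddling $g$ lie in the blocks $B_1,B_2$ of $\tau$.
\begin{itemize}
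\item If $B_1\ne B_2$, then $B_1',B_2'$ compare as $B_1,B_2$ do.
\item If $B_1=B_2$, they compare as they do in the minor on $B_1$, for the nested set induced by $\tau'$ and the gap of $B_1$ containing $g$.
\end{itemize}
\end{definition}

An ordered graph is \emph{umbrella-free} if every vertex lying strictly between the ends of an edge is adjacent to one of them. This says that the relation ``$u<v$ and $u,v$ are not adjacent'' is transitive, so a graph has such an order if and only if it is a cocomparability graph. We call an ordered graph \emph{circular} if each edge joins two cyclically consecutive vertices.

\begin{proposition}\label{prop:stackings}
The class of umbrella-free graphs and the class of circular graphs are closed under minors, and each admits a stacking.
\end{proposition}

\begin{proof}
In an umbrella-free graph, a vertex lying between two elements of a tube belongs to that tube or is adjacent to it. The class is clearly closed under $\Gamma\mapsto\Gamma_T$. If $u<v<w$ lie outside $T$ and $uw$ is a new edge of $\Gamma^*_T$, then $v$ is adjacent to the tube $T\cup\{u,w\}$, hence to $u$ or $w$ in $\Gamma^*_T$. So the class is closed under minors. Moreover, two separated tubes cannot straddle the same gap. We may therefore order the blocks $\lambda(T)$ straddling $g$ by inclusion of the tubes $T$. The first condition holds because the block of $\tau$ containing $\lambda(T')$, for $T'\in\tau'$, is that of the smallest tube of $\tau$ containing $T'$. The second holds because intersecting with $B_1$ preserves inclusions.

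In a circular graph all tubes are arcs, so its minors are circular. Of any two blocks, one lies in an arc missing the other, so the two do not interlace. We order the blocks straddling $g$ by their last elements to the left of $g$. Of two such blocks, the later one lies entirely within the gap of the earlier one that contains $g$. This gives the first condition, and the second is obvious.
\end{proof}

\subsection{Coreconnectads from bialgebras}

Fix a class with a stacking. For a simplicial monoid $G$, put $\sfU_G(\Gamma)=G^{\Gap(V)}$. The restriction to a block $B$ assigns to each gap of $B$ the product, from left to right, of the coordinates at the gaps of $V$ inside it. For an abelian group, this agrees with the previous definition via consecutive differences. We obtain a shuffle reconnectad $W_G=\hocolim\sfU_G$, natural in $G$.

For a dg bialgebra $H$, put $\sfD_H(\Gamma)=H^{\otimes\Gap(V)}$, and define $\sfD_H(\Gamma)\to\sfD_H(\tau)$ as follows. To the factor at a gap $g$, apply the iterated coproduct (or the counit), and distribute its outputs to the blocks straddling $g$ in the order of the stacking. Then multiply, from left to right, the factors within each gap of each block. Suppose that we do this for $\tau$, and then inside each block for $\tau'\supset\tau$. Since the coproduct is multiplicative, we may perform all the coproducts first, and the two conditions on a stacking say that their outputs are distributed in the order prescribed for $\tau'$. Thus $\sfD_H$ is a shuffle coreconnectad. This applies to $H=C_\bullet(G;\Z)$ with the Pontryagin product and the Alexander--Whitney coproduct.

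\begin{proposition}\label{prop:acyclic}
There is a quasi-isomorphism of shuffle reconnectads
\[
\Phi\colon\tOm(\sfD_{C_\bullet(G)})\to C_\bullet(W_G;\Z),
\]
natural in the simplicial monoid $G$.
\end{proposition}

\begin{proof}
We use acyclic models. A component $\xi$ of $\sfU_G(\Gamma)$ maps into one component of each $\sfU_G(\tau)$; let $W_\xi\subset W_G(\Gamma)$ be the homotopy colimit of those components. The source of $\Phi$ is freely generated by the elements $y=[\Gamma]\otimes x_1\otimes\dots\otimes x_{n-1}$, where $x_i\in G_{k_i}$ are simplices. We define $\Phi(y)$ by induction on $n$ and then on $\sum k_i$, requiring it to be a chain in $W_\xi$, where $\xi$ is the product of the components of the $x_i$. For $n=1$, we take the unique vertex.

For $n>1$, it suffices to treat the universal example, where $G$ is the free simplicial monoid on $\Delta^{k_1}\sqcup\dots\sqcup\Delta^{k_{n-1}}$, and to extend by naturality. The components of this monoid are products of simplices, and $N^+(\Gamma)$ is contractible, so $W_\xi$ is contractible. The decomposition maps of $\sfD_{C_\bullet(G)}$ produce simplices in the components prescribed by $\xi$, and the compositions of $W_G$ send products of the corresponding subspaces into $W_\xi$. Hence $\Phi(dy)$, which is already defined, is a cycle in $W_\xi$; in degree zero it is a difference of two vertices. We let $\Phi(y)$ be any chain in $W_\xi$ with this boundary.

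We prove that $\Phi$ is a quasi-isomorphism by induction on $n$, using the filtrations of Lemma~\ref{lem:sd}. By the Eilenberg--Zilber theorem, the graded piece at $\tau$ reduces to the tensor product of the top graded pieces for the minors of $\tau$. So it remains to consider the top piece
\[
\varphi\colon[\Gamma]\otimes C_\bullet(G)^{\otimes(n-1)}\to C_\bullet(N\times G^{n-1},\partial N\times G^{n-1}),
\]
where $N=N^+(\Gamma)$ is a ball of dimension $n-1$. For the universal monoids, the homology of the target is $\Z[\pi_0G^{n-1}]$, concentrated in degree $n-1$. If all $k_i=0$, then $\varphi(y)$ represents $c$ times the fundamental class of $(N,\partial N)$ placed in the component $\xi$, and by naturality the integer $c$ depends only on $\Gamma$. For the trivial monoid, $\Phi$ is an augmentation-preserving map between complexes with the homology of a point. By induction it is a quasi-isomorphism on the boundary, so $c=\pm1$. The acyclic models theorem now shows that $\varphi$ is, up to a sign, naturally homotopic to the cross product with a fundamental cycle. Thus it is a quasi-isomorphism.
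\end{proof}

\subsection{The chain level theorem}

\begin{theorem}\label{th:integral}
On every class of ordered graphs with a stacking, in particular on umbrella-free graphs and on circular graphs, there are quasi-isomorphisms of dg shuffle reconnectads over $\Z$
\[
\Hyp\longleftarrow\sfK(\sfG)\longrightarrow C_\bullet(\calW_\CC;\Z).
\]
\end{theorem}

\begin{proof}
Let $G=B\Z$, and let $x\in G_1=\Z$ be the generator. The chain $x$ is a primitive cycle. Its Pontryagin square is the difference of the simplices $s_0x+s_1x$ and $s_1x+s_0x$, so it vanishes. Hence $\Lambda(x)\to C_\bullet(G;\Z)$ is a quasi-isomorphism of dg bialgebras. The coreconnectad $\sfD_{\Lambda(x)}$ has zero differential, so it is the homology of $\sfD_{C_\bullet(G)}$, which is $H_\bullet(\sfU_G)=\sfG^*$. Propositions~\ref{prop:acyclic} and~\ref{prop:model} give quasi-isomorphisms
\[
\sfK(\sfG)=\tOm(\sfD_{\Lambda(x)})\to\tOm(\sfD_{C_\bullet(G)})\to C_\bullet(W_G;\Z)\to C_\bullet(\calW_\CC;\Z).
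\]
The left arrow of the theorem is that of Proposition~\ref{prop:homology}.
\end{proof}

Restricting to naturally ordered paths and to complete graphs, we obtain the following.

\begin{corollary}
The nonsymmetric brick operad and the shuffle algebra of Losev--Manin spaces are formal over $\Z$.
\end{corollary}

\section{The Steenrod obstruction}\label{sec:obstruction}

In this section, $k$ is a field of characteristic $p>0$, and reconnectads are labelled reconnectads on the minors of a fixed graph $\Gamma$. We write $\mathbf{D}(k)$ for the derived $\infty$-category, $H^\bullet_{\Z/p}$ for Borel cohomology, and $t\in H^2(B\Z/p;k)$ for the Euler class of the standard complex character.

For a covariant functor $F$ from a poset $\calP$ to $\mathbf{D}(k)$, we denote by $H^\bullet(\calP;F)$ the cohomology of its homotopy limit. If $F$ vanishes on a lower set $\calP'$ and is constant with value $k$ elsewhere, this is the relative cohomology $H^\bullet(\calP,\calP';k)$. For a finite nonempty set $B$, let
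\[
\calA(B)=C^\bullet((S^1)^B/S^1;k).
\]
These are $E_\infty$-algebras, covariant for inclusions of sets, with cohomology $\Lambda M_B$. We denote by $\calA^{\le j}\to\calA$ the truncation keeping $H^0,\dots,H^j$. A map to $\calA$ from an object with no cohomology above degree $j$ factors through it essentially uniquely.

\subsection{Slices and units}

\begin{definition}[slice]
A \emph{slice} of $\Gamma$ is a pair $a=(S,Z)$, where $S$ is a tube and $Z\subsetneq S$. It has the block $B(a)=S\setminus Z$ and the minor $\Gamma_a=(\Gamma_S)^*_Z$. We put $a'\le a$ if $S'\subset S$, $B(a')\subset B(a)$, and each component of $Z$ is contained in $S'$ or separated from it. Two slices are \emph{compatible} if $S_1$ and $S_2$ are separated, or $S_1\subset Z_2$, or $S_2\subset Z_1$.
\end{definition}

The slices form a poset $\calS$ with the maximum $(V,\emptyset)$. It contains the poset $\calT$ of tubes via $S\mapsto(S,\emptyset)$. Deleting $Z$ identifies the slices below $a$ with the slices of $\Gamma_a$, preserving blocks, minors and compatibility.

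Call a reconnectad $F$ \emph{unital} if it is given a morphism from $\Com$. Pairwise compatible slices $a_1,\dots,a_r$ occur among the blocks of the nested set formed by $V$, the $S_i$ and the components of the $Z_i$. Inserting units into the other blocks gives an operation $\bigotimes_iF(\Gamma_{a_i})\to F(\Gamma)$. These operations, for all minors, form a coloured operad whose algebras are the unital reconnectads. Its inputs again have distinct colours, so Section~\ref{sec:hom} applies to it. In particular, a unital reconnectad in $\mathbf{D}(k)$ gives a functor on $\calS$. Our main example is $\calA$, evaluated on vertex sets, for which the operations are the maps $\calA(B(a_i))\to\calA(V)$ followed by the cup product.

\subsection{Koszul duality on the chain level}

\begin{proposition}\label{prop:dual}
If $A$ is a dg reconnectad with finite dimensional components representing $\calA$, then $\sfK(A)$ is quasi-isomorphic to $C_\bullet(\calW_\CC;k)$.
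\end{proposition}

\begin{proof}
Let $\mathcal{O}$ be the operad of labelled reconnectads. The posets $N^+$ form an $\mathcal{O}$-monoidal category, and a coreconnectad $D$ in spaces or in $\mathbf{D}(k)$ gives an $\mathcal{O}$-monoidal functor $\tau\mapsto D(\tau)$ on it. The colimit of such a functor is an $\mathcal{O}$-algebra, universal among those receiving a lax monoidal cocone \cite[Sec.~2]{ACB}. For strict $D$, this algebra is $\hocolim D$, with the cocone
\[
D(\tau)\xleftarrow{\ \sim\ }\hocolim_{\sigma\subset\tau}D(\sigma)\to(\hocolim D)(\Gamma).
\]
The chain functor from spaces to $\mathbf{D}(k)$ is symmetric monoidal and preserves colimits, and $A^*$ represents $C_\bullet(\sfU_{B\Z};k)$. Hence $C_\bullet(W_{B\Z};k)\simeq\hocolim A^*$. Now apply Lemma~\ref{lem:sd} and Proposition~\ref{prop:model}.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose that $C_\bullet(\calW_\CC;k)$ is $2p$-formal on $\Gamma$. Then there are a weight graded unital dg reconnectad $Q=\bigoplus_{w\ge0}Q_w$ and a morphism $f\colon Q\to\calA$ of unital reconnectads in $\mathbf{D}(k)$ with the following property: for $w\le p$, the cohomology of $Q_w$ is concentrated in degree $w$ and maps isomorphically onto $H^w(\calA)=\Lambda^wM$.
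\end{lemma}

\begin{proof}
Let $F$ be a cofibrant model of the chains with finite dimensional components, and let $H'$ be the quotient of $\Hyp$ by the degrees above $2p$. Truncating the given zigzag in degree $2p$ turns it into a zigzag of quasi-isomorphisms. So there is a morphism $F\to H'$ inducing isomorphisms on homology in degrees at most $2p$. By Proposition~\ref{prop:dual}, $\sfK(F)$ represents $\calA$. Let $A$ be a strict unital model of $\calA$. Since $\widetilde Q=\sfK(H')$ is cofibrant, the map $\sfK(H')\to\sfK(F)$ yields a morphism $f\colon\widetilde Q\to A$. It is a quasi-isomorphism on graphs with at most $p+1$ vertices, because $F\to H'$ is.

Next, we make $f$ unital. The weight zero part $\widetilde Q_0=\sfK(\Com)$ consists of the cellular chains of the polytopes, and resolves $\Com$. Multiplying the component with vertex set $B$ by $\prod_{v\in B}c_v$ for suitable $c_v\in k^\times$, we may assume that $f|_{\widetilde Q_0}$ and $\widetilde Q_0\to\Com\to A$ agree on homology. Both maps factor through the connective cover of $A$, which maps quasi-isomorphically to $H_0(A)$, so they are homotopic. As $\widetilde Q_0\to\widetilde Q$ is a cofibration, we may deform $f$ to make them equal. Then $f$ factors through the unital reconnectad $Q=\widetilde Q\sqcup_{\widetilde Q_0}\Com$.

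The map $\widetilde Q\to Q$ is a quasi-isomorphism. Indeed, both sides are sums over families of compatible slices $a_i$ carrying generators of positive weight, the remaining blocks carrying $\widetilde Q_0$ or $\Com$ respectively. The differential of such a generator lowers $\sum_i(|B(a_i)|-1)$. For the resulting finite filtration, the graded map is a sum of tensor products of the quasi-isomorphisms $\widetilde Q_0\to\Com$.

For $w\le p$ we have $\widetilde Q_w=\sfK(\Hyp)_w$, whose cohomology is $\Lambda^wM$ in degree $w$ by Proposition~\ref{prop:homology}. The space $\Lambda^wM_B$ is spanned by the subspaces $\Lambda^wM_J$ with $|J|=w+1$. These come from the slices $(B,B\setminus J)$, on whose minors $f$ is a quasi-isomorphism. Thus $H^w(Q_w)\to H^w(\calA)$ is surjective, and hence bijective.
\end{proof}

\subsection{The power operation}

Let $\calB$ be the poset of finite nonempty subsets of an infinite set containing $V$, and let $\delta$ be the connecting map of the exact sequence of functors $0\to M_B\to k^B\to k\to0$. A class $u\in H^2(\calB;\calA^{\le1})$ is a map of diagrams $k[-2]\to\calA^{\le1}$. Its $p$-th tensor power followed by the cup product is $\Z/p$-equivariant, and defines $P(u)\in H^{2p}_{\Z/p}(\calB;\calA^{\le p})$, the action on $\calB$ being trivial.

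\begin{lemma}\label{lem:power}
There is a class $u\in H^2(\calB;\calA^{\le1})$ whose image in $H^1(\calB;M)$ is a nonzero multiple of $\delta(1)$, and such that $P(u)=u^p-t^{p-1}u$.
\end{lemma}

\begin{proof}
For $j\ge1$, the cohomology $H^\bullet(\calB;\Lambda^jk^B)$ is the product over $|J|=j$ of the groups $H^\bullet(\calB,\{B\colon J\not\subset B\};k)$. These vanish, as adding a fixed element outside $J$ contracts both posets. The exact sequences $0\to\Lambda^jM_B\to\Lambda^jk^B\to\Lambda^{j-1}M_B\to0$ then show that $H^i(\calB;\Lambda^jM)$ is $k$ for $i=j$ and zero otherwise. Consequently, $\calA^{\le j}\to\calA$ induces isomorphisms on $H^i(\calB;-)$ and on $H^i_{\Z/p}(\calB;-)$ for $i\le2j$, and $H^2(\calB;\calA^{\le1})\cong H^1(\calB;M)=k\delta(1)$.

We may therefore compute in the cohomology of $\hocolim_{\calB^{\mathrm{op}}}(S^1)^B/S^1$. This space is the base of a circle bundle whose total space $\hocolim_{\calB^{\mathrm{op}}}(S^1)^B$ is $k$-acyclic by the first computation. So the Euler class $u$ of the associated line bundle $L$ is nonzero. The class $P(u)$ is its total Steenrod power, that is, the Euler class of $L\otimes\CC[\Z/p]$. This equals $\prod_{j=0}^{p-1}(u+jt)=u^p-t^{p-1}u$.
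\end{proof}

\begin{definition}[configurations]
Let $\Sep_p(\Gamma)\subset\calS^p$ be the poset of $p$-tuples of pairwise separated tubes. For odd $p$, put $\Conf_p(\Gamma)=\Sep_p(\Gamma)$. The poset $\Conf_2(\Gamma)\subset\calS^2$ is obtained from $\Sep_2(\Gamma)$ by adding the pairs $((S,Z),T)$ and $(T,(S,Z))$ for all tubes $T\subset Z$. The group $\Z/p$ acts by cyclic permutations.
\end{definition}

\begin{proposition}\label{prop:obstruction}
Suppose that $n\ge2$ and that $\Gamma\setminus v$ is connected for all $v\in V$. If $C_\bullet(\calW_\CC;k)$ is $2p$-formal on $\Gamma$, then $t^{p-1}$ lies in the image of
\[
\bigoplus_{v\in V}H^{2p-2}_{\Z/p}(\Conf_p(\Gamma),\Conf_p(\Gamma\setminus v);k)\to H^{2p-2}_{\Z/p}(\Conf_p(\Gamma);k).
\]
\end{proposition}

\begin{proof}
Let $\calP\subset\Conf_p(\Gamma)\times\calT$ consist of the tuples $(a_1,\dots,a_p;S)$ with all $a_i\le S$. We pull functors back to $\calP$ along the coordinate $S$. For a unital reconnectad $F$, the operations $\bigotimes_iF(\Gamma_{a_i})\to F(\Gamma_S)$ form a $\Z/p$-equivariant map of diagrams on $\calP$. As above, they define a map
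\[
P\colon H^2(\calS;F)\to H^{2p}_{\Z/p}(\calP;F),
\]
natural in $F$. For $F=Q$ it takes classes of $Q_1$ to classes of $Q_p$. For $F=\calA$ it lifts to a map from classes of $\calA^{\le1}$ to classes of $\calA^{\le p}$.

Pull the class $u$ back along $\calS\to\calB$, $a\mapsto B(a)$. Since the operations of $\calA$ are restrictions followed by cup products, Lemma~\ref{lem:power} gives
\begin{equation}\label{eq:power}
P(u)=u^p-t^{p-1}u\quad\text{in }H^{2p}_{\Z/p}(\calP;\calA^{\le p}),
\end{equation}
where $u$ and $u^p$ on the right are pulled back from $\calT$.

By Lemma~\ref{lem:split}, the map $f$ gives equivalences $\bigoplus_{w\le j}Q_w\simeq\calA^{\le j}$ of diagrams on $\calS$ for $j\le p$. We compute the weight one component of \eqref{eq:power}, which lies in $H^{2p-1}_{\Z/p}(\calP;M)$. Since $\calS$ is contractible, $H^2(\calS;Q_0)=0$, so $u$ has weight one. Thus $P(u)$ has weight $p$, and contributes nothing. The posets of tubes of $\Gamma$ and of $\Gamma\setminus v$ have maxima, so $H^\bullet(\calT;k^S)=0$, and
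\[
H^{2p-1}(\calT;M)\cong H^{2p-2}(\calT;k)=0.
\]
Thus $u^p$ contributes nothing either, and we conclude that $\delta(t^{p-1})=t^{p-1}\delta(1)=0$.

It follows that $t^{p-1}$ comes from $H^{2p-2}_{\Z/p}(\calP;k^S)=\bigoplus_vH^{2p-2}_{\Z/p}(\calP,\calP_v;k)$, where $\calP_v$ is defined by $v\notin S$. Finally, enlarging $S$ to $V$, respectively to $V\setminus v$, shows that the projections $\calP\to\Conf_p(\Gamma)$ and $\calP_v\to\Conf_p(\Gamma\setminus v)$ are homotopy equivalences.
\end{proof}

\section{The range of formality}\label{sec:range}

\subsection{The optimal class of graphs}

\begin{definition}[double]
The \emph{double} $\Gamma[2]$ has the vertex set $V\times\{0,1\}$; two distinct vertices are adjacent if their images in $\Gamma$ are equal or adjacent.
\end{definition}

The poset $\Conf_2$ is the union of the subposet $Y_1$ where the second entry is a tube and the subposet $Y_2$ where the first entry is a tube, and $Y_1\cap Y_2=\Sep_2$. Both are lower sets. Indeed, $(T',(S',Z'))\le(a,T)$ with $T'\subset Z'$ would put $T'$ in both of the disjoint sets $B(a)$ and $T$. Hence the nerve of $\Conf_2$ is the union of their nerves.

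\begin{lemma}\label{lem:double}
Let $\Gamma'$ be $\Gamma[2]$, or $\Gamma[2]$ with one vertex deleted.
\begin{enumerate}
\item The projection $\Sep_p(\Gamma')\to\Sep_p(\Gamma)$ is a homotopy equivalence.
\item If $\Gamma$ has at least four vertices, then $Y_1(\Gamma')$ and $Y_2(\Gamma')$ are $2$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection in (1) has a right adjoint, given by preimages.

For (2), let $V'$ be the vertex set of $\Gamma'$, and let $\calT^\circ(\Gamma')$ be the poset of its proper tubes. Consider the second projection $Y_1(\Gamma')\to\calT^\circ(\Gamma')$. On the preimage of $\{T'\colon T'\supset T\}$, we have the natural inequalities
\[
(a,T')\ge(a,T)\le((V',T),T),
\]
so that preimage is contractible. By Quillen's fibre lemma \cite{Qu}, $Y_1(\Gamma')\simeq\calT^\circ(\Gamma')$.

Let $w,w'\in V'$ be the two copies of one vertex. Then $V'\setminus w$ is a maximal element of $\calT^\circ(\Gamma')$, with link $\calT^\circ(\Gamma'\setminus w)$. On the rest of the poset, put $\phi(T)=T\cup w$ if $w'\in T$, and $\phi(T)=T$ otherwise. The inclusions
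\[
T\subset\phi(T)\supset\phi(T)\setminus w'\subset V'\setminus w'
\]
contract it. Hence $\calT^\circ(\Gamma')$ is homotopy equivalent to the suspension of $\calT^\circ(\Gamma'\setminus w)$. We may repeat this for each doubled vertex, of which there are at least three. Since $\calT^\circ(\Gamma)$ is nonempty, the result follows.
\end{proof}

\begin{theorem}\label{th:graphs}
For a graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is a cocomparability graph;
\item $C_\bullet(\calW_\CC;\Z)$ is quasi-isomorphic to $\Hyp$ on $\Gamma[2]$;
\item $C_\bullet(\calW_\CC;\FF_2)$ is $4$-formal on $\Gamma[2]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing each element of a poset by two incomparable copies doubles its incomparability graph, so (1) implies (2) by Theorem~\ref{th:integral}. Extension of scalars shows that (2) implies (3).

Suppose that (1) fails; then $n\ge4$. We use the classical criterion for transitive orientability \cite{Ga}, \cite[Ch.~5]{Go}, applied to the complement of $\Gamma$. It provides a pair $(a,b)$ of distinct non-adjacent vertices that can be transformed into $(b,a)$, through such pairs, by repeatedly replacing one entry by a neighbour. Each step gives a path in $\Sep_2(\Gamma)$ of the form
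\[
(\{a\},\{b\})\le(\{a\},\{b,b'\})\ge(\{a\},\{b'\}).
\]
Taking preimages, we obtain a path in $\Sep_2(\Gamma[2])$ from a point to its flip, and hence an equivariant map from the antipodal circle. By Lemma~\ref{lem:double}, this circle bounds a disc in $Y_1$. The disc and its flip give an equivariant map $S^2\to\Conf_2(\Gamma[2])$. As $t$ is nonzero on $\R P^2$, it is nonzero in $H^2_{\Z/2}(\Conf_2(\Gamma[2]);\FF_2)$.

Now delete a vertex $v$ of $\Gamma[2]$; the graph stays connected. By Lemma~\ref{lem:double}, the resulting pair of posets $\Sep_2$ is acyclic, and the pairs of posets $Y_1$ and $Y_2$ have no cohomology in degrees at most two. By the Mayer--Vietoris sequence, the same holds for the pair $(\Conf_2(\Gamma[2]),\Conf_2(\Gamma[2]\setminus v))$, and hence for its Borel cohomology. Proposition~\ref{prop:obstruction} shows that (3) fails.
\end{proof}

\begin{example}
The pentagon is circular, but it is not a cocomparability graph. The integral chains are therefore formal on the pentagon, and not on its double, a graph with ten vertices.
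\end{example}

\subsection{The optimal coefficients and degree}

The first part of the next theorem refines the eigenspace argument of \cite{CH2} by using the polytopes in weight zero.

\begin{theorem}\label{th:rings}
Let $k$ be a field of characteristic $p>0$, and let $R$ be a ring.
\begin{enumerate}
\item The symmetric reconnectad $C_\bullet(\calW_\CC;k)$ is $(2p-1)$-formal.
\item There is a graph $\Gamma_p$ such that $C_\bullet(\calW_\CC;k)$ is not $2p$-formal on any graph containing $\Gamma_p$ as an induced subgraph.
\item On the class of all graphs, $C_\bullet(\calW_\CC;R)$ is quasi-isomorphic to $\Hyp$ if and only if $R$ is a $\Q$-algebra. This holds for symmetric, shuffle and labelled reconnectads alike.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\Z_p$ be the discrete group of $p$-adic integers. For a torsion-free abelian group $L$ we have $H_\bullet(BL;k)=\Lambda(L\otimes k)$, so $W_{B\Z}\to W_{B\Z_p}$ is an isomorphism on homology over $k$. The group $\mu_{p-1}\subset\Z_p^\times$ acts on the reconnectad $C=C_\bullet(W_{B\Z_p};k)$, which splits into the eigenspaces $C^{(j)}$ for the $j$-th powers of the character $\mu_{p-1}\to\FF_p^\times$. The spectral sequence of Proposition~\ref{prop:homology} shows that $H_{2j}$ lies in the $j$-th eigenspace.

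Let $E_0\subset C^{(0)}$ be the chains of $W_0=N^+$. For each integer $j\ge1$, let $E_j\subset C^{(j)}$ consist of the cycles of degree $2j$ and all chains of higher degrees. The external direct sum $E=\bigoplus_{j\ge0}E_j$ is a dg reconnectad. The inclusions $E_j\to C$ and the projections $E_j\to H_{2j}$ define morphisms $C\leftarrow E\to\Hyp$. The homology of $E_0$ is $H_0$. For $j\ge1$, the homology of $E_j$ consists of $H_{2j}$ and of classes of degree at least $2j+2(p-1)\ge2p$. So both morphisms are isomorphisms on homology in degrees below $2p$.

(2) A connected induced subgraph is a minor, so it suffices to find one graph on which $2p$-formality fails. For $p=2$, take the double of the pentagon; the proof of Theorem~\ref{th:graphs} applies to any $k$ of characteristic two. For odd $p$, let $\Z/p$ act on $S^{2p-1}\subset\CC^p$ by a primitive root of unity $\zeta$. Let $\Gamma$ be the $1$-skeleton of an invariant triangulation so fine that every simplex is separated from its nontrivial translates. Then $\sigma\mapsto(\sigma,\zeta\sigma,\dots,\zeta^{p-1}\sigma)$ is an equivariant map from the face poset to $\Sep_p(\Gamma)$. Since $t^{p-1}$ is nonzero on the lens space, Lemma~\ref{lem:double}(1) shows that it is nonzero in $H^{2p-2}_{\Z/p}(\Conf_p(\Gamma[2]);k)$. The same lemma shows that all the relative groups in Proposition~\ref{prop:obstruction} vanish for $\Gamma[2]$. Thus we may take $\Gamma_p=\Gamma[2]$.

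(3) On smooth projective varieties, the functor of rational chains is formal as a lax symmetric monoidal functor \cite{CH1}; together with Proposition~\ref{prop:homology}, this settles $\Q$-algebras. Any other ring has a residue field of some characteristic $p>0$, and formality on $\Gamma_p$ would pass to that field, contradicting (2).
\end{proof}

A random graph contains any given induced subgraph with probability tending to one. So in characteristic $p$ the chains fail to be $2p$-formal on almost all graphs.

\section{The real wonderful Koszul pair}\label{sec:real}

Let $R$ be a ring containing $1/2$. The reconnectad of $R$-valued functions on $\sfU_{\Z/2}$ has a basis of characters $\chi_E$, indexed by the subsets $E\subset V$ of even cardinality, and its compositions take unions of subsets. We denote it by $\Ev$.

\begin{theorem}\label{th:real}
The symmetric reconnectad $H_\bullet(\calW_\R;R)$ is generated by an element $m$ of degree $0$ on the one-vertex graph and an element $b_{12}=-b_{21}$ of degree $1$ on the two-vertex graph. Its defining relations, on the graphs with two, three and four vertices respectively, are
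\begin{gather*}
m\circ_1m=m\circ_2m,\qquad
b_{12}\circ_3m=\begin{cases}m\circ_{\{1,2\}}b_{12}&\text{if $12$ is an edge},\\0&\text{otherwise},\end{cases}\\
\sum\sgn(i,j,k,l)\,b_{ij}\circ_{\{k,l\}}b_{kl}=0,
\end{gather*}
where the sum is over the edges $k<l$, and $i<j$ are the other two vertices. It forms a Koszul pair with $\Ev$, and the symmetric reconnectad $C_\bullet(\calW_\R;R)$ is formal.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:model} and Lemma~\ref{lem:sd} give a quasi-isomorphism $\sfK(\Ev)\to C_\bullet(\calW_\R;R)$. Fix $E$, and call a set \emph{even} if it meets $E$ in an even number of vertices. The summand of $\sfK(\Ev)(\Gamma)$ indexed by $E$ is the augmented cochain complex of the simplicial complex $\Delta_E$ of nested sets of proper even tubes.

Let $\Pi$ be the poset of subsets of $V$ all of whose components are even. The braid fan refines the fan of $X(\Gamma)$, and the cone of a chain of subsets has its relative interior inside that of the cone of the nested set of all their components. Hence the proper part of $\Pi$ subdivides $\Delta_E$. The atoms of $\Pi$ are the vertices outside $E$ and the edges inside $E$. The interval $[Z,V]$ is the analogous poset for $\Gamma^*_Z$ and $E\setminus Z$. Thus $\Pi$ is graded by $|Z|-|Z\cap E|/2$.

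We claim that $\Pi$ is shellable; for $E=V$, this is due to Choi and Park \cite{CP}. By \cite{BW}, it suffices to show that every order of the atoms listing the vertices first is a recursive atom ordering. This means two conditions, which we check by induction on the rank.

First, the interval above an atom $a$ must have such an ordering that begins with the elements covering earlier atoms. Those elements are some of the vertex atoms of the interval if $a$ is a vertex, and include all of them if $a$ is an edge. So this can be arranged.

Second, if $y$ lies above $a$ and above an earlier atom $a'$, then some $z\le y$ must cover both $a$ and an earlier atom. If $a$ and $a'$ are disjoint, take $z=a\cup a'$. Otherwise they are edges with a common end. If $y$ contains a vertex $v\notin E$, take $z=a\cup v$. If not, the component of $y$ containing $a\cup a'$ is even, so it has a fourth vertex $v$ adjacent to $a\cup a'$, and we take $z=a\cup a'\cup v$.

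It follows that the reduced cohomology of $\Delta_E$ is free and concentrated in the top degree. This degree corresponds to the nested sets all of whose blocks $B$ satisfy $|B|-|B\cap E|/2=1$. These span the free reconnectad on $m$ and $b$, and the projection of $\sfK(\Ev)$ onto their classes is a quasi-isomorphism of reconnectads. This proves formality and, by the cobar-bar resolution, the Koszul duality. The relations are the differentials of the generators with $n-|E|/2=2$, that is, with $(n,|E|)$ equal to $(2,0)$, $(3,2)$ or $(4,4)$. Keeping the even tubes in \eqref{eq:cell} gives the stated formulas.
\end{proof}

\end{document}
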